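# Common zeros of the lepton flavor violating processes τ→μγ, τ→3μ and Z→μτ in the supersymmetric economical 3-3-1 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study charged lepton flavor violation (cLFV) in the supersymmetric economical 3-3-1 model, with one mixing angle for the whole slepton triplet. Light slepton spectra whose rates lie below the experimental limits are known. We prove that the rates can vanish exactly. We work at one loop, at dimension six and at leading order in the lepton Yukawa couplings, with the SU(3)$_L$ scale decoupled. Three results hold for every overall mass scale and every $\tan\gamma\ge1$.

1. For every mixing angle, including the maximal one, τ→μγ and τ→3μ can vanish together.
2. For a slepton mass ratio of ten and a mass insertion $\delta=0.98$, the decay Z→μτ can vanish with them.
3. For a spectrum with $\delta>0.87$, all radiative, three-body and semileptonic τ→μ amplitudes vanish. Its μ–e version has no μ→eγ, no μ→3e and no μ→e conversion in any nucleus.

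The results also hold in the MSSM.

## 1. Introduction

The Standard Model conserves lepton flavor, while neutrino oscillations show that nature does not. Searches in the charged sector have so far given only limits, among them [1–3]

$$\mathrm{BR}(\tau\to\mu\gamma)<4.2\times10^{-8},\quad \mathrm{BR}(\tau\to3\mu)<1.9\times10^{-8},\quad \mathrm{BR}(Z\to\mu\tau)<6.5\times10^{-6}. \tag{1}$$

In supersymmetric models these decays are induced by slepton mixing [4,5]. Hue, Huong and Long [6] computed them in the supersymmetric economical 3-3-1 model (SUSYE331) [7]. They found numerically that light sleptons are allowed at small $\tan\gamma$. Their allowed hierarchical spectra with left-handed mixing have maximal charged-slepton mixing and no sneutrino mixing. When all the left-handed angles were equal, they found that the slepton masses had to be close.

In the Minimal Supersymmetric Standard Model (MSSM), cancellations in individual amplitudes are well known.

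- The dipole can be suppressed while the monopole operators or the $Z$ decay remain sizable [5,8].
- Paradisi [9] showed that dipole cancellations in the right-handed sector are covered by combining μ→eγ with μ→3e or with conversion.
- Ellis and Pierce [10] found a cancellation between dipole and non-dipole terms in conversion.
- Crivellin et al. [11] showed that three-body decays eliminate the blind spots of radiative decays in the spectra they examined.
- Cancellations between operators with freely chosen coefficients were discussed in [12].

In the supersymmetric examples, a zero of one channel is exposed by another. To our knowledge, no spectrum with large mixing has been given in which all channels vanish together.

In this work we construct such spectra for left-handed mixing. Compared with [6], we require no difference between the slepton and sneutrino angles, we allow any $\tan\gamma\ge1$, and we obtain zeros instead of small rates. Compared with [9,11], we show that the complementarity of the channels is not a general property of the model. The loop amplitudes themselves are not new [4–6]; the existence of their common zeros is.

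Section 2 gives the particle content and the approximations. Section 3 gives the effective operators and branching ratios. The zeros are established in Section 4, and Section 5 concludes. The appendices derive the couplings and evaluate the integrals.

## 2. Particle content

The leptons belong to $\hat L_a=(\hat\nu_a,\hat l_a,\hat\nu^c_a)^T\sim(1,3,-1/3)$ and $\hat l^c_a\sim(1,1,1)$. The vacuum values $w,w'$ of the Higgs multiplets $\chi,\chi'$ break SU(3)$_L\otimes$U(1)$_X$ to the electroweak group. The multiplets $\rho,\rho'$ contain the doublets $H_u,H_d$, and $\tan\gamma=\langle\rho^0\rangle/\langle\rho'^0\rangle$ [7]. We impose R-parity and take all parameters real. The small lepton-number violating vacuum values, the neutrino Yukawa couplings and their trilinear terms are set to zero.

The slepton triplet has a single soft mass matrix, and the $D$-terms are flavor universal [13]. Its three components therefore share one mixing angle. This matrix is our only source of flavor violation. The right-handed sleptons have a common mass $m_R$, and the trilinear matrix is $A_0$ times the lepton Yukawa matrix.

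We send $w\to\infty$ at fixed soft masses and fixed $w^2-w'^2$. The $Z',X,Y$ multiplets and the exotic quarks then decouple [14]. The remaining non-MSSM states reach the charged leptons only through Yukawa couplings. The relevant loops thus contain a wino, a bino and Higgsinos, with masses

$$M_2=m_\lambda,\qquad M_1=\tfrac r3\,m_\lambda+\big(1-\tfrac r3\big)m_B,\qquad \mu_H,\qquad\text{where } r=\tan^2\theta_W. \tag{2}$$

Here $m_\lambda$ and $m_B$ are the SU(3)$_L$ and U(1)$_X$ gaugino masses, so $M_1$ and $M_2$ are independent. We use $r=3/10$, that is, $s_W^2=0.2308$.

As in [5,6], we keep the one-loop operators of dimension six and treat slepton mixing exactly. We retain only the leading order in the lepton Yukawa couplings. This drops scalar operators, Yukawa corrections to the penguins, and the $m_\tau^2/m_Z^2$ terms in the $Z$ width. Throughout, "vanishes" refers to this order. Section 4.5 discusses corrections.

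Let $z_1<z_2$ be the eigenvalues of the $\tilde\mu_L$–$\tilde\tau_L$ mass-squared matrix $\mathcal M^2$, and let $\xi$ be the smuon fraction of the lighter state. At Euclidean momentum squared $t$ the propagators are

$$G_{\mu\tau}=\sqrt{\xi(1-\xi)}\;G,\qquad G=\frac1{t+z_1}-\frac1{t+z_2}>0,\qquad G_{\mu\mu}=\frac{\xi}{t+z_1}+\frac{1-\xi}{t+z_2}. \tag{3}$$

The mass insertion $\delta=|\mathcal M^2_{\mu\tau}|/(\mathcal M^2_{\mu\mu}\mathcal M^2_{\tau\tau})^{1/2}$ is always below one, and

$$\frac{\delta^2}{1-\delta^2}=\xi(1-\xi)\,\frac{(z_2-z_1)^2}{z_1z_2}. \tag{4}$$

## 3. Effective operators and branching ratios

With $f$ running over chiral fermions, the chirality conserving operators are

$$\mathcal L=(\bar\mu\gamma^\nu P_L\tau)\Big[eC^\gamma\square A_\nu+g_Z(m_Z^2A^Z+C^Z\square)Z_\nu+\sum_fB^f\bar f\gamma_\nu f\Big]+\text{h.c.} \tag{5}$$

The dipole coefficients $D^\gamma_{L,R}$ are normalized as in [5]. We abbreviate

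$$\langle K\rangle=\int_0^\infty K(t)\,G(t)\,dt,\qquad \kappa=\frac{g^2\sqrt{\xi(1-\xi)}}{16\pi^2},\qquad X_a=t+M_a^2,\qquad X_H=t+\mu_H^2 .$$

The following expressions are derived in Appendix A.

### 3.1 τμγ operators

Define

$$w_S(M)=\frac{M^6}{6(t+M^2)^4},\qquad w_F(M)=\frac{t^2(2t+3M^2)}{6(t+M^2)^4},$$

$$P_\gamma=\big\langle w_F(M_2)+\tfrac12w_S(M_2)+\tfrac r2w_S(M_1)\big\rangle,\qquad P_Y=\tfrac14\big\langle3w_S(M_2)+r\,w_S(M_1)\big\rangle. \tag{6}$$

The monopole is $C^\gamma=-\kappa P_\gamma$. Up to a conventional overall sign, the dipoles are

$$D^\gamma_L=\frac{m_\tau}{m_\mu}D_R^\gamma=\frac\kappa2\left[d_0+2rM_1^3(\mu_H\tan\gamma-A_0)\Big\langle\frac{t}{X_1^3\,(t+m_R^2)}\Big\rangle\right], \tag{7}$$

where $d_0$ is finite and independent of $A_0$.

### 3.2 Zτμ operators

We have $C^Z=-\kappa(c_W^2P_\gamma-P_Y)$ and $A^Z=-\kappa c_W^2P_H$. With $s=\sin\gamma$, $c=\cos\gamma$ and $p_n=\frac12(M_2^n/X_2-rM_1^n/X_1)$,

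$$\begin{aligned}P_H=\frac12\Big\langle\frac{t}{X_H^2}\Big\{&\frac{s^2M_2^2(t+2\mu_H^2)+c^2t(2t+\mu_H^2)-2sc\,\mu_HM_2\,t}{X_2^2}\\&+(c^2-s^2)\big[t(2t+\mu_H^2)p_0^2-(t+2\mu_H^2)p_1^2\big]\Big\}\Big\rangle.\end{aligned} \tag{8}$$

### 3.3 Four-fermion operators

If the superpartner of $f$ has squared mass $z$, the boxes involve

$$T(z)=\Big\langle\frac{t^2}{X_2^2(t+z)}\Big\rangle,\qquad U(z)=\Big\langle\frac{M_2^2\,t}{X_2^2(t+z)}\Big\rangle,$$

$$V(z)=\Big\langle\frac{t(t-2M_1M_2)}{X_1X_2(t+z)}\Big\rangle,\qquad S(z)=\Big\langle\frac{t(t-2M_1^2)}{X_1^2(t+z)}\Big\rangle.$$

Write $B^f=\kappa g^2b_f$. For left-handed leptons and quarks, and for any right-handed fermion,

$$\begin{aligned}
b_\ell&=-\tfrac5{16}T+\tfrac18U-\tfrac r8V-\tfrac{r^2}{16}S, &\qquad b_d&=-\tfrac5{16}T+\tfrac18U+\tfrac r{24}V-\tfrac{r^2}{144}S,\\
b_u&=-\tfrac1{16}T+\tfrac58U-\tfrac r{24}V-\tfrac{r^2}{144}S, & b_{f_R}&=\tfrac{r^2}4Q_f^2\,S .
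\end{aligned} \tag{9}$$

For the muon, (3) gives $b_{\mu_L}=\xi\,b_\ell(z_1)+(1-\xi)\,b_\ell(z_2)$.

Adding photon and $Z$ exchange gives the total coefficient $F^f=B^f+(T_3^f-Q_fs_W^2)g_Z^2A^Z+Q_fe^2C^\gamma$. An on-shell $Z$ couples through $F^Z=A^Z-C^Z$. Hence

$$F^f=\kappa g^2\big[b_f-T_3^fP_H+Q_fs_W^2(P_H-P_\gamma)\big],\qquad F^Z=\kappa\big[c_W^2(P_\gamma-P_H)-P_Y\big]. \tag{10}$$

### 3.4 Branching ratios

We use Eqs. (17), (18), (22) and (23) of [5]. The rate of τ→μγ is proportional to $|D_L^\gamma|^2+|D_R^\gamma|^2$. When the dipoles vanish,

$$\frac{\mathrm{BR}(\tau\to3\mu)}{\mathrm{BR}(\tau\to\mu\nu\bar\nu)}=\frac{2|F^{\mu_L}|^2+|F^{\mu_R}|^2}{8G_F^2},\qquad \frac{\mathrm{BR}(\tau\to\mu ee)}{\mathrm{BR}(\tau\to\mu\nu\bar\nu)}=\frac{|F^{e_L}|^2+|F^{e_R}|^2}{8G_F^2}.$$

The $Z$ decay obeys

$$\frac{\mathrm{BR}(Z\to\mu^+\tau^-)}{\mathrm{BR}(Z\to\ell^+\ell^-)}=\frac{m_Z^4|F^Z|^2}{\frac14-s_W^2+2s_W^4}. \tag{11}$$

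The semileptonic amplitudes are linear in the dipoles and in the quark coefficients $F^f$ [5]. After the replacement $(\mu,\tau)\to(e,\mu)$, the same is true of coherent [15] and spin-dependent [16] conversion in nuclei.

## 4. Results

### 4.1 Implications for the parameter space

All coefficients scale as an inverse mass squared. A zero therefore remains a zero when all masses are rescaled, and we may choose the unit of mass freely. Three further observations are used in every proof.

**(a) The dipoles.** The coefficient of $A_0$ in (7) is nonzero because $G>0$. One value of $A_0$ therefore removes both dipoles. This parameter appears in no other amplitude.

**(b) The decay τ→μee.** The number $b_{\mu_L}$ lies between $b_\ell(z_1)$ and $b_\ell(z_2)$. Some squared selectron mass in $[z_1,z_2]$ then gives $F^{e_L}=F^{\mu_L}$. The equality $F^{e_R}=F^{\mu_R}$ is automatic.

**(c) The $Z$ penguin.** In (10), only $P_H$ depends on $\mu_H$ or $\tan\gamma$. By dominated convergence it is continuous in $\mu_H$ and tends to zero as $|\mu_H|\to\infty$. If $0<P_*<P_H(\mu_0)$, then $P_H=P_*$ at some $\mu_H<\mu_0$.

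Two of the constructions have $M_2=-M_1=1$. In that case put $y=t+1$, $h_n=\langle y^{-n}\rangle$, $\alpha=1.4225$ and $\beta=0.245$. Then

$$P_\gamma=\tfrac13h_1-\tfrac12h_2+\tfrac{11}{40}h_4,\qquad P_Y=\tfrac{11}{80}h_4,\qquad b_\ell(z)=-\frac14\Big\langle\frac{t(\alpha t-\beta)}{y^2(t+z)}\Big\rangle, \tag{12}$$

$$P_H(0)=s^2\big[0.71125\,h_2-0.1225\,(h_1-h_2)\big]+c^2\big[1.1225\,(h_1-h_2)-0.21125\,h_2\big]. \tag{13}$$

The decimal values of the integrals below come from the closed forms in Appendix B.

### 4.2 τ→μγ and τ→3μ at any mixing angle

**Proposition 1.** *Let $M_2=-M_1=M$, $z_1=M^2$ and $z_2=2M^2$. For every $0<\xi\le\frac12$ and every $\tan\gamma$, there are $m_R\in(0,M)$, $\mu_H<0$, a selectron mass and $A_0$ for which τ→μγ, τ→3μ and τ→μee vanish.*

*Proof.* Set $M=1$. By (10), the conditions $F^{\mu_R}=F^{\mu_L}=0$ are equivalent to

$$P_H=P_\gamma+\tfrac{39}{400}S(m_R^2),\qquad b_{\mu_L}+\tfrac12P_\gamma+\tfrac{21}{800}S(m_R^2)=0. \tag{14}$$

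The moments are $(h_1,h_2,h_3,h_4)=(0.306853,\ 0.193147,\ 0.140186,\ 0.109814)$. Equation (12) gives

$$P_\gamma=0.035909,\qquad b_\ell(1)=-0.018358,\qquad b_\ell(2)=-0.013968.$$

For $0<\xi\le\frac12$, the second equation of (14) thus requires a value of $S$ in $(-0.153,-0.068)$. Since

$$S(0)=h_1-3h_2=-0.2726,\qquad S(1)=h_1-4h_2+3h_3=-0.0452,$$

it has a solution with $0<m_R<1$.

The first equation then requires a value of $P_H$ in $(0.020,0.030)$. Equation (13) gives $P_H(0)=0.123\,s^2+0.087\,c^2$, which is larger. Observation (c) supplies $\mu_H$, and (a) and (b) complete the proof. ∎

### 4.3 τ→μγ, τ→3μ and Z→μτ together

We now take the slepton mass ratio of the 100 GeV/1 TeV benchmark in [6].

**Proposition 2.** *Let $z_1=m^2$, $z_2=100m^2$, $M_1=-2m$ and $M_2=5m$. There are $\xi=0.326\ldots$, $m_R\in(m,2m)$ and a selectron mass with the following property. For every $\tan\gamma\ge1$, some $\mu_H<-5m$ and $A_0$ make τ→μγ, τ→3μ, τ→μee and Z→μτ vanish. The mass insertion is $\delta\simeq0.978$.*

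*Proof.* Set $m=1$ and $P_Z=P_\gamma-(1+r)P_Y$. By (10), the conditions $F^Z=F^{\mu_R}=F^{\mu_L}=0$ are equivalent to

$$P_H=P_Z,\qquad S(m_R^2)=-\frac{4P_Y}{r},\qquad b_{\mu_L}=-\tfrac12P_Z-rP_Y. \tag{15}$$

Table 2 gives

$$\langle w_S(M_1)\rangle=0.027691,\qquad \langle w_S(M_2)\rangle=0.011295,\qquad \langle w_F(M_2)\rangle=0.004406,$$

$$P_\gamma=0.0142073,\qquad P_Y=0.0105484,\qquad P_Z=0.000494.$$

*The right-handed amplitude.* The second equation of (15) reads $S(m_R^2)=-0.14065$. Using $t(t-8)/X_1^2=1-16/X_1+48/X_1^2$, we find $S(1)=-0.14163$ and $S(4)=-0.04985$. So there is a solution with $1<m_R<2$.

*The left-handed amplitude.* Partial fractions give

$$-4b_\ell(z)=\Big\langle\frac1{t+z}\Big(\frac{569}{400}-\frac{143}{175X_1}+\frac{27}{25X_1^2}-\frac{2125}{28X_2}+\frac{4375}{4X_2^2}\Big)\Big\rangle.$$

Hence $b_\ell(1)=-0.006894$ and $b_\ell(100)=-0.001724$. The required value, $b_{\mu_L}=-0.003412$, lies between them and fixes $\xi=0.326\ldots$. Equation (4) gives $\delta$.

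*The $Z$ amplitude.* Take $\mu_H=-5$, so that $X_H=X_2$. Here $p_0=(0.7t-3.5)/(2X_1X_2)$, and therefore $p_0^2\le1/(5X_2^2)$.

For $s^2\ge\frac12$, every term of (8) is nonnegative except the one containing $p_0^2$. Keep only that term and the first one, and use $t+50\ge X_2$ and $2t+25\le2X_2$. This gives

$$P_H(-5)\ge\tfrac14U(25)-\tfrac15T(25)=\tfrac14(0.013852)-\tfrac15(0.010914)>0.0012>P_Z>0.$$

Observation (c) supplies $\mu_H$, and (a) and (b) complete the proof. ∎

The squark masses are unrestricted in Propositions 1 and 2.

### 4.4 All low-energy channels together

**Proposition 3.** *Let $M_2=-M_1=M$. Let the right-handed sleptons and the squarks of the first two generations also have mass $M$. There are*

$$M^2<z_1<1.7M^2,\qquad 50M^2<z_2<100M^2,\qquad 0.43<\xi<0.86,$$

*and a selectron mass, with the following property. For every $\tan\gamma$, some $\mu_H<0$ and $A_0$ give*

$$D_L^\gamma=D_R^\gamma=0,\qquad F^f=0\quad\text{for } f=e,\mu,u,d,s\ \text{ of both chiralities}.$$

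*The mass insertion satisfies $\delta>0.87$, and $F^Z=-\frac{11}{80}\kappa h_4\ne0$.*

*Proof.* Set $M=1$ and $U_1=U(1)=h_2-h_3$.

*Step 1: reduction.* Suppose that

$$S(1)=0,\qquad P_\gamma=\tfrac9{10}U_1,\qquad P_H=P_\gamma. \tag{16}$$

Then all right-handed $F^f$ vanish, and the left-handed ones are proportional to $b_f-T_3^fP_\gamma$.

The condition $S(1)=0$ means $T(1)=2U_1$, so $V(1)=T(1)+2U_1=4U_1$. Inserting these values in (9) gives

$$b_u=-b_d=\Big(\frac12-\frac r6\Big)U_1=\frac9{20}U_1=\frac12P_\gamma .$$

Thus all quark amplitudes vanish. It remains to solve (16) together with $b_{\mu_L}=-\frac9{20}U_1$.

*Step 2: the slepton masses.* Let $I_n(z)=\int_0^\infty dt/[y^n(t+z)]$, so that $h_n=I_n(z_1)-I_n(z_2)$. Define

$$\sigma=I_1-4I_2+3I_3,\qquad E=8I_2+12I_3-33I_4.$$

From (12),

$$S(1)=\sigma(z_1)-\sigma(z_2),\qquad \tfrac9{10}U_1-P_\gamma+\tfrac13S(1)=\tfrac1{120}\big[E(z_1)-E(z_2)\big].$$

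The first two conditions of (16) therefore ask for a self-intersection of the plane curve $z\mapsto(\sigma(z),E(z))$.

Both functions have the form $\Phi(z)=\int K(t)\,dt/(t+z)$. In each case $K$ changes sign once, from negative to positive, at some $t_0>0$. Consequently

$$\frac{d}{dz}\big[(z+t_0)^2\Phi'(z)\big]=-2(z+t_0)\int_0^\infty\frac{K(t)\,(t-t_0)}{(t+z)^3}\,dt<0 .$$

So $\Phi'$ changes sign at most once, from positive to negative. By Table 1, both $\sigma$ and $E$ are larger at $z=2$ than at $z=1.7$. Both therefore have positive derivative on $[1,1.7]$. Since $\sigma(50)<\sigma(2)$, the function $\sigma$ decreases on $[50,100]$.

We have $\sigma(1)=0<\sigma(100)<\sigma(50)<\sigma(1.7)$. Each $z_2\in[50,100]$ thus determines a unique $z_1\in(1,1.7)$ with $\sigma(z_1)=\sigma(z_2)$, and $z_1$ depends continuously on $z_2$. At the endpoints:

- For $z_2=50$, the inequality $\sigma(1.6)<\sigma(50)$ gives $z_1>1.6$. Hence $E(z_1)>0.065>E(50)$.
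- For $z_2=100$, the inequality $\sigma(1.4)>\sigma(100)$ gives $z_1<1.4$. Hence $E(z_1)<0<E(100)$.

Therefore $E(z_1)=E(z_2)$ for some $z_2\in(50,100)$. Monotonicity in $z$ of $I_2$ and $I_2-I_3$, with Table 1, also gives

$$0.116<U_1\le\tfrac16,\qquad 0.326<h_2\le\tfrac12. \tag{17}$$

*Step 3: the mixing angle.* The function $tG/(y^3U_1)$ is a probability density with mean $T(1)/U_1=2$. By (12), $-4b_\ell(z)/U_1$ is the average, with this density, of

$$\frac{(\alpha t-\beta)(t+1)}{t+z}.$$

This function of $t$ is convex for $z\ge1$ and is bounded above by $\alpha t$. Jensen's inequality and the upper bound give

$$\frac{1.95}{z+2}\,U_1\le-b_\ell(z)\le0.712\,U_1 .$$

In particular $-b_\ell(z_1)>0.527\,U_1$. For the heavier state, $G\le1/y$ and (17) give

$$0<-b_\ell(z_2)\le\tfrac\alpha4I_1(50)<0.245\,U_1 .$$

The equation $b_{\mu_L}=-0.45\,U_1$ therefore has a solution with $0.43<\xi<0.86$. Then $\xi(1-\xi)>0.12$ and $z_2/z_1>29$, so (4) gives $\delta>0.87$.

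*Step 4: the Higgsino mass.* We have $h_1-h_2=T(1)+U_1=3U_1$. Equations (13) and (17) give

$$P_H(0)>0.17\,s^2+0.28\,c^2>0.15\ge P_\gamma>0.$$

Observation (c) supplies $\mu_H$ with $P_H=P_\gamma$, and (a) and (b) fix the remaining parameters. Finally, (10) gives $F^Z=-\kappa P_Y$. ∎

Interpolation places a solution near $z_1=1.52M^2$, $z_2=62M^2$ and $\xi=0.74$, where $\delta\simeq0.94$. The proof does not use these values.

On this spectrum τ→μγ, τ→μℓℓ and every τ→μ + hadrons amplitude vanish. The $Z$ decay survives. From (11) and $h_4\le\frac14$, its rate summed over charges obeys

$$0<\mathrm{BR}(Z\to\mu\tau)<1.2\times10^{-9}\,(m_Z/M)^4.$$

No step used the values of the lepton masses, so all three propositions also hold for $\tilde e_L$–$\tilde\mu_L$ mixing. Proposition 3 then gives a spectrum with $\delta>0.87$ on which μ→eγ, μ→3e and μ→e conversion all vanish. The conversion amplitude vanishes for every target, in both its coherent and spin-dependent parts, because the quark coefficients vanish separately.

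The decay Z→eμ does not vanish there. This realizes, in a renormalizable model, the cancellation needed to evade the indirect bounds on that decay [12,17].

### 4.5 Stability of the zeros

Each step above solves one real-analytic equation for one unknown by a strict change of sign. That equation does not involve the unknowns of later steps. Such a step has an isolated zero of local degree $\pm1$, and the degrees of a triangular system multiply. Any sufficiently small real continuous correction to the equations therefore moves the zero without removing it. This applies directly to Propositions 1 and 2.

For Proposition 3 it applies to the leptons and to the $u$ and $d$ quarks, once $m_R$ and the $\tilde u_R$ mass are allowed to vary. Indeed, (9) and (10) give

$$F^{u_L}+F^{d_L}+F^{d_R}=-\kappa g^2\Big(\frac38-\frac{r^2}{72}\Big)S(1).$$

Given $S(1)$, the coefficient $F^{d_R}$ determines $P_H-P_\gamma$. The difference $F^{u_L}-F^{d_L}$ then determines $\frac9{10}U_1-P_\gamma$. These three amplitudes are thus invertible linear combinations of the three conditions (16).

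The other right-handed amplitudes are adjusted by their own sfermion masses, because $S'(1)>0$. To see this, note that $-S'(1)/U_1$ is the average of $(t-2)/(t+1)$ with the density of Step 3. That function is strictly concave, so its average is negative.

The zeros consequently survive small changes of $\theta_W$. They also survive the one-loop corrections of relative order $M^2/w^2$ and $m_Z^2/M^2$, once these are small enough. We have not determined explicit thresholds, and we have not computed two-loop or higher Yukawa corrections.

## 5. Conclusions

We have established exact common zeros of the one-loop cLFV amplitudes in the SUSYE331 and the MSSM, with a single left-handed mixing angle and any $\tan\gamma\ge1$.

- The decays τ→μγ and τ→3μ can vanish together at any mixing angle.
- All three decays studied in [6] can vanish together for a slepton mass ratio of ten and $\delta\simeq0.98$. Since the overall scale is free, improved limits on these decays cannot by themselves exclude light, strongly mixed sleptons at this order.
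- All low-energy τ→μ amplitudes, or all μ→e amplitudes, can vanish together with $\delta>0.87$. Any bound on left-handed mixing below this value that is derived from them must assume that such cancellations are absent.

The last result matters most in the muon sector, where the limits are strongest. It does not cover processes that change flavor by two units, such as muonium oscillation.

These spectra are tuned, and we do not claim that they are natural. Estimates from (7) give $A_0$ of order $10M\tan\gamma$ in Proposition 3, and close to $\mu_H\tan\gamma$ in Proposition 2. The usual criterion against charge-breaking minima [18] then requires heavy nonstandard Higgs bosons, whose masses do not enter our amplitudes. We have not made a full vacuum, collider or cosmological analysis. Direct searches will constrain the overall scale, especially in Proposition 3, where squarks lie at that scale.

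## Appendix A. Derivation of the effective couplings

We write $\mu$ for $\mu_H$, and $v_u,v_d$ for the doublet vacuum values, with $m_Z^2=g^2(v_u^2+v_d^2)/(2c_W^2)$.

### A.1 Contributions to $C^\gamma$ and $C^Z$

Consider a loop with coupling $\lambda$, a fermion of mass $M$ and charge $q_F$, and a scalar of squared mass $z$ and charge $q_S$. The slope of its vector form factor is

$$\frac{\lambda^2}{16\pi^2}\int_0^1\frac{x^3dx}{6}\Big[\frac{q_S}{\Delta_S}+q_F\Big(\frac2{\Delta_F}+\frac{M^2}{\Delta_F^2}\Big)\Big],$$

where $\Delta_S=(1-x)M^2+xz$ and $\Delta_F=xM^2+(1-x)z$.

Substitute $x=M^2/(t+M^2)$ in the scalar term and $x=t/(t+M^2)$ in the fermion terms, and integrate the last term by parts. The integral becomes $\int dt\,(q_Sw_S+q_Fw_F)/(t+z)$.

The loops $\tilde W^-\tilde\nu$, $\tilde W^3\tilde l$ and $\tilde B\tilde l$ have $\lambda^2=g^2$, $g^2/2$ and $rg^2/2$. Inserting the electric charge gives $-\kappa P_\gamma$, and inserting the hypercharge gives $-\kappa P_Y$. The $Z$ charge is $c_W^2Q-Y$, which gives $C^Z$.

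### A.2 Contributions to $A^Z$

A conserved charge induces no flavor-changing vertex at zero momentum. Among the fields in the loop, the $Z$ charge differs from the conserved charge $c_W^2Q+L/2$ only on the Higgsinos, where the difference is $-Y$. It suffices to insert this difference on the fermion line.

Let $\mathsf M$ be the fermion mass matrix and $R=(t+\mathsf M^T\mathsf M)^{-1}$. Let $n$ be the vector of lepton–slepton–gaugino couplings, and let $q_+,q_-$ be the inserted charges of the column and row fields. Angular averaging gives

$$m_Z^2A^Z=-\frac1{16\pi^2}\int_0^\infty t\,dt\;G_{\mu\tau}\;n^TR\Big(\mathsf M^Tq_-\mathsf M-\frac t2\,q_+\Big)R\,n. \tag{A1}$$

For charginos, $\mathsf M=\begin{pmatrix}M_2&gv_u\\gv_d&\mu\end{pmatrix}$ and $n=(g,0)$, with $q_\mp=\pm\frac12$ on the Higgsino. To first order in the vacuum values,

$$(Rn)_H=-g^2\,\frac{M_2v_u+\mu v_d}{X_2X_H},\qquad(\mathsf MRn)_H=g^2\,\frac{tv_d-\mu M_2v_u}{X_2X_H}.$$

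For neutralinos use the basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$, with $n=(g\sqrt r,g,0,0)/\sqrt2$ and $q_+=q_-=\mathrm{diag}(0,0,\frac12,-\frac12)$. The gaugino–Higgsino entries of $\mathsf M$ are $(-g\sqrt r,g)^T(v_d,-v_u)/\sqrt2$, and the Higgsino entry is $-\mu$. Then

$$(Rn)_{H_d}=-g^2\,\frac{v_dp_1+\mu v_up_0}{X_H},\qquad(\mathsf MRn)_{H_d}=g^2\,\frac{tv_dp_0-\mu v_up_1}{X_H}.$$

The $H_u$ components follow from $v_d\leftrightarrow v_u$ and an overall sign. Substitution in (A1) gives (8). Its chargino part agrees with the wino term of [6], allowing for the opposite sign convention for $\mu$.

### A.3 Contributions to $B^f$

Integrate out the sfermions and make a Fierz transformation. The gauginos then see the background vector field

$$\mathcal V^{ab}_\nu=g_ag_b\sum_{ij}G_{ij}\,\psi_i^\dagger T^aT^b\bar\sigma_\nu\psi_j ,$$

where the $\psi_i$ are left-handed fields and the $G_{ij}$ are sfermion propagators. To second order, the gaugino determinant is

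$$\mathcal L=-\frac1{32\pi^2}\int_0^\infty t\,dt\sum_{ab}\frac{t\,\mathcal V^{ab}\!\cdot\!\mathcal V^{ba}-2M_aM_b\,\mathcal V^{ab}\!\cdot\!\mathcal V^{ab}}{(t+M_a^2)(t+M_b^2)}.$$

Take one current to be $\bar\mu\tau$ and the other to be a doublet component $f$. In units of $g^4$, the group factors are:

- $\frac3{16}-\frac14T_3^f$ and $\frac3{16}+\frac14T_3^f$ for the two wino terms;
- $\frac r2T_3^fY_f$ for the mixed term;
- $\frac{r^2}4Y_f^2$ for the bino term.

For a right-handed fermion only the bino term remains, and charge conjugation reverses its sign. This gives (9). For a light wino, these formulas reproduce the 5:1 ratio of the quark boxes, and those of A.1 reproduce the photon penguin, in Eqs. (20)–(22) of [10].

### A.4 Contributions to $D^\gamma$

We expand the chargino and neutralino moments of [19] to first order in the vacuum values and use the substitutions of A.1. Define $\phi_C(x)=t^2/(t+x)^3$, $\phi_N(x)=xt/(t+x)^3$ and

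$$H_a[\phi]=\frac{(M_a^2+\mu M_a\tan\gamma)\,\phi(M_a^2)-(\mu^2+\mu M_a\tan\gamma)\,\phi(\mu^2)}{M_a^2-\mu^2},$$

with the limit understood at $M_a^2=\mu^2$. The chirality flips on the external line and at the Higgsino vertex give

$$d_0=\Big\langle\frac{M_2^2t^2}{X_2^4}-\frac{M_2^4t}{2X_2^4}-\frac{rM_1^4t}{2X_1^4}+H_2[\phi_N-2\phi_C]-rH_1[\phi_N]\Big\rangle.$$

The bino loop with the left–right insertion $m_\ell(A_0-\mu\tan\gamma)$ gives the second term of (7). Every term is proportional to the mass of the right-handed external lepton, which gives the relation between $D_L^\gamma$ and $D_R^\gamma$. The proofs use only this relation and the dependence on $A_0$.

## Appendix B. Integrals

Let

$$j_n(a,z)=\int_0^\infty\frac{dt}{(t+a)^n(t+z)},\qquad k_n(a,z)=\int_0^\infty\frac{dt}{(t+a)^n(t+z)^2}.$$

Partial fractions give

$$j_1=\frac{\ln(z/a)}{z-a},\qquad j_n=\frac{a^{1-n}/(n-1)-j_{n-1}}{z-a},\qquad k_0=\frac1z,\qquad k_n=\frac{j_n-k_{n-1}}{z-a}.$$

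We have $I_n(z)=j_n(1,z)$ and $I_n(1)=1/n$. In Proposition 1,

$$-4b_\ell(2)=\alpha k_1-(2\alpha+\beta)k_2+(\alpha+\beta)k_3,$$

with $k_{1,2,3}(1,2)=0.193147,\ 0.113706,\ 0.079442$.

**Table 1.** Integrals for Propositions 1 and 3.

| $z$ | $I_1$ | $I_2$ | $I_3$ | $I_4$ | $\sigma$ | $E$ |
|---|---|---|---|---|---|---|
| 1.4 | 0.841181 | 0.397049 | 0.257379 | 0.189887 | 0.02512 | −0.0013 |
| 1.6 | 0.783339 | 0.361101 | 0.231498 | 0.169725 | 0.03343 | 0.0659 |
| 1.7 | 0.758040 | 0.345657 | 0.220491 | 0.161204 | 0.03689 | 0.0914 |
| 2 | 0.693147 | 0.306853 | 0.193147 | 0.140186 | 0.04518 | 0.1464 |
| 50 | 0.079837 | 0.018779 | 0.009821 | 0.006602 | 0.03418 | 0.0502 |
| 100 | 0.046517 | 0.009631 | 0.004953 | 0.003317 | 0.02285 | 0.0270 |

For Proposition 2, $X_1=t+4$ and $X_2=t+25$. With $K=(t+a)^{-n}$,

$$\langle K\rangle=j_n(a,1)-j_n(a,100),\qquad\Big\langle\frac K{t+1}\Big\rangle=k_n(a,1)-\frac{\langle K\rangle}{99},\qquad\Big\langle\frac K{t+100}\Big\rangle=\frac{\langle K\rangle}{99}-k_n(a,100),$$

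and $\langle1\rangle=\ln100$.

**Table 2.** Integrals for Proposition 2.

| $K$ | $\langle K\rangle$ | $\langle K/(t+1)\rangle$ | $\langle K/(t+100)\rangle$ |
|---|---|---|---|
| $1$ | 4.605170 | 0.9534831 | 0.03651687 |
| $X_1^{-1}$ | 0.4285682 | 0.1749717 | 0.004083868 |
| $X_1^{-2}$ | 0.06844448 | 0.03550906 | $6.704230\times10^{-4}$ |
| $X_2^{-1}$ | 0.1156359 | 0.03491030 | 0.001054920 |
| $X_2^{-2}$ | 0.003634778 | 0.001303147 | $3.439811\times10^{-5}$ |

The higher moments are

$$\langle X_1^{-3}\rangle=0.01284776,\qquad\langle X_1^{-4}\rangle=0.002596045,$$

$$\langle X_2^{-3}\rangle=1.232276\times10^{-4},\qquad\langle X_2^{-4}\rangle=4.337435\times10^{-6}.$$

Finally, $w_F(M_2)=\dfrac1{3X_2}-\dfrac{M_2^2}{2X_2^2}+w_S(M_2)$.
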